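\documentclass{lmcs}
\usepackage{hyperref}
\usepackage{amssymb}

\newcommand{\slr}{\textsf{SLR}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Mod}{[\![\A]\!]_\Delta}

\begin{document}

\title[A Short Proof for the TWB Problem]{A Short Proof that Treewidth
  Boundedness is Decidable for the Separation Logic of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bozga, Bueri, Iosif and Zuleger proved that one can decide whether
  the models of a sentence of the Separation Logic of Relations, with
  inductive definitions, have bounded treewidth. We give a short proof
  that works directly on the derivation trees of the input. The
  treewidth is unbounded exactly when some derivation contains a
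  certain pattern of three elements, and this pattern is definable in
  monadic second order logic. The proof also bounds the treewidth
  explicitly. We show that the bound stated by these authors is false
  as written, because of a miscount. Our bound is smaller than the one
  obtained by correcting the count.
\end{abstract}

\maketitle

\section{Introduction}

Bounded treewidth is the usual reason why questions about an infinite
family of graphs, or of relational structures, can be answered by an
algorithm. For instance, it makes the properties expressible in monadic
second order logic (\mso) amenable to tree automata \cite{CE12}. Given
a finite description of a family, it is therefore natural to ask
whether its members have bounded treewidth.

The descriptions considered here are sets of inductive definitions in
the \emph{Separation Logic of Relations} (\slr). They resemble graph
grammars, with one difference: two existential variables may take the
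same value, however far apart they are introduced, as long as no tuple
of a relation is produced twice and no disequality is violated. Such
identifications can turn a path into a grid.

The main theorem of Bozga, Bueri, Iosif and Zuleger \cite{BBIZ} says
that treewidth boundedness is decidable for \slr, and gives a numerical
bound. This paper gives a new proof, in three steps.
\begin{enumerate}
\item Deleting a bounded set of nodes, the \emph{skeleton}, cuts any
  derivation into pieces that can be repeated at will
  (Section~\ref{sec:derivations}).
\item A model is obtained by gluing together the connected blocks that
  these pieces produce. If each component of the gluing has at most one
  cycle, the treewidth is small. Otherwise there is a pattern, called a
  \emph{tripod}, from which models of arbitrarily large treewidth can
  be assembled (Sections~\ref{sec:without} and~\ref{sec:with}).
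\item The existence of a tripod is an \mso\ property of the derivation
  tree (Section~\ref{sec:main}).
\end{enumerate}
The input is never transformed, and no result of \cite{BBIZ} is used.
Apart from basic properties of treewidth, we rely only on the
decidability of \mso\ over finite trees.

The decidability statement is proved in full generality. The numerical
bound cannot be proved as stated in \cite{BBIZ}, since it fails already
for one binary relation symbol (Section~\ref{sec:size}). The cause is a
set of $2^n$ annotations that is counted as having $n$ members. We prove
a bound that is smaller than the corrected one for every input. We also
prove the stated bound for the inputs to which the faulty count need not
be applied.

\subsection{Related work}
Establishment is an early sufficient condition for bounded treewidth in
Separation Logic \cite{IRS13}. For \slr, the problem was left open in
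\cite{IZ23} and solved in \cite{BBIZ}, the only earlier proof known to
us. That proof normalizes the definitions and solves the problem for
\emph{expandable} ones, using external fusion, RGB color schemes and
multiset abstractions. It then reduces the general case to the
expandable one, by a decomposition into choice-free automata followed by
several transformations, each with its own treewidth estimates. None of
these stages is needed here. Later work studies the closure of a
context-free set of structures under fusion, controlled by unary labels
\cite{BIZ25}, and an \mso-definable fragment of \slr\ \cite{BIZ24}.

Several of our ingredients come from \cite{BBIZ}: viewing models as
quotients of canonical ones, the colors of elements, setting aside a
bounded number of persistent elements, keeping repeated pieces apart,
and building grids from triples of connected elements. Our types adapt
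the base pairs of Brotherston et al.\ \cite{BFNG14}, as does the
normalization in \cite{BBIZ}. Cutting a derivation into a small part and
pumps is familiar from proofs of Parikh's theorem \cite{Par66}. Naming
elements from a finite set, in order to describe them in \mso, is
standard \cite{CE12}. Walks that alternate between moving inside a block
and crossing to another block have been used to detect unbounded
polymers in rule-based models \cite{BFF20}. What we add is the tripod
criterion and its direct proof on arbitrary derivations.

\subsection{Motivating examples}\label{sec:examples}
The following examples are adapted from \cite{BBIZ}. The rules
\[
\A \leftarrow \emp \qquad\qquad
\A \leftarrow \exists y \exists z ~.~ \rel a(y) * \rel e(y,z) * \rel b(z) * \A
\]
produce any number of edges, each with an $\rel a$-end and a
$\rel b$-end. Two ends with the same label cannot be identified, so the
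models are unions of paths and cycles.

Now add two similar rules, for the pairs $(\rel b,\rel c)$ and
$(\rel c,\rel a)$. An $\rel a$-end, a $\rel b$-end and a $\rel c$-end can
meet in one vertex. Moreover, each of the three edges can be prolonged to
a path that stops with the label it started with, such as
$\rel a\rel b,\ \rel a\rel c,\ \rel b\rel a$. With these junctions and
paths one can build a subdivision of any hexagonal grid. A tripod will be
a junction of this sort, together with its three paths.

Labels need not be unary. In the rule $\B(x,y) \leftarrow \exists z ~.~
\rel e(y,z) * \rel r(x,z) * \B(x,z)$, the value of $x$ never changes, so
$\rel r(x,\cdot)$ acts as a label that keeps all instances of $z$ apart.
The skeleton will supply a bounded set of elements, such as this $x$,
that may be used inside labels.

\section{The Separation Logic of Relations}\label{sec:slr}

This section fixes the notation and states the problem.

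\subsection{Structures and treewidth}
We work over a finite set of relation symbols of positive arity and an
infinite universe. A \emph{fact} is an expression
$\rel r(u_1,\ldots,u_k)$, where $\rel r$ has arity $k$. A
\emph{structure} is identified with its finite set of facts. Its
\emph{Gaifman graph} has as vertices the elements that occur in facts,
two distinct elements being adjacent if they occur in a common fact.

A \emph{tree decomposition} of a graph is a tree whose nodes carry sets
of vertices, called \emph{bags}, such that each edge lies in a bag and
the bags containing any given vertex form a nonempty subtree. Its width
is the largest size of a bag minus one. The \emph{treewidth} $\tw$ of a
graph is the least width of a tree decomposition. The treewidth of a
structure is that of its Gaifman graph.

We use the following standard properties \cite[Chapter 12]{Die17}. Taking
minors does not increase the treewidth. Deleting at most $k$ vertices
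from each connected component lowers it by at most $k$. A graph with a
clique of size $k$ has treewidth at least $k-1$. Finally, the hexagonal
grids, or \emph{walls}, have unbounded treewidth. A wall is a simple
graph with degrees $2$ and $3$. Its edges can be numbered $1,2,3$,
according to their direction, so that edges with a common endpoint get
different numbers.

\subsection{Inductive definitions}
A \emph{set of inductive definitions} (SID) is a finite set $\Delta$ of
rules
\begin{equation}\label{eq:rule}
  \B(\bar x) \leftarrow \exists \bar y ~.~ \psi * \B_1(\bar z_1) * \cdots * \B_k(\bar z_k).
\end{equation}
Here $\B,\B_1,\ldots,\B_k$ are \emph{predicates}, and $\psi$ is a
$*$-conjunction of equalities, disequalities and relation atoms, written
$\emp$ if empty. The variables of the rule are the pairwise distinct
members of $\bar x$ and $\bar y$. Those in $\bar x$ are the
\emph{parameters}. Every \slr\ rule takes this form once its bound
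variables are renamed apart.

A \emph{parse tree} is a finite ordered tree labeled with rules, in which
a node labeled (\ref{eq:rule}) has $k$ children and the rule of the
$j$-th child defines $\B_j$. It is a parse tree \emph{for} the predicate
defined at its root. An \emph{atom} of the tree is an occurrence of a
relation atom in the rule of some node.

\begin{defi}\label{def:valuation}
  A \emph{valuation} $s$ of a parse tree gives each node $n$ a map $s_n$
  on the variables of its rule (\ref{eq:rule}), such that $s_n$ satisfies
  the equalities and disequalities of $\psi$, and the parameters of the
  $j$-th child of $n$ have the values $s_n(\bar z_j)$. An atom
  $\rel r(\bar z)$ of $n$ \emph{yields} the fact $\rel r(s_n(\bar z))$.
  The valuation is \emph{separating} if distinct atoms yield distinct
  facts.
\end{defi}

For a nullary predicate $\A$, a \emph{model} of $\A$ is the set of facts
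yielded by a separating valuation of a parse tree for $\A$. This is the
least fixpoint semantics of \slr, with the recursion unrolled. We write
$\Mod$ for the set of models.

\subsection{The treewidth boundedness problem}
The problem asks, given $\Delta$ and $\A$, whether $\Mod$ has bounded
treewidth. An arbitrary sentence $\phi$ is handled by adding a rule
$\A\leftarrow\phi$ for a fresh $\A$. We fix $\Delta$ and $\A$ from now
on. We assume that $\Delta$ contains a relation atom, since otherwise all
models are empty.

Let $V$ and $L$ be the largest numbers of variables and of predicate
atoms in a rule. Let $P$ and $R$ be the numbers of predicates and of
relation symbols in $\Delta$, and let $d$ be the largest arity of these
relation symbols. Our bound is expressed using
\[
K = P\cdot V^V\cdot 2^{R\cdot V^d} \qquad\text{and}\qquad N=\max(K,L^K).
\]

\section{Derivations and Skeletons}\label{sec:derivations}

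This section encodes the parse trees, with the equalities that hold
inside each rule, over a finite alphabet. It then cuts them into
repeatable pieces.

\subsection{Derivations}
A \emph{derivation} $t$ is a parse tree with a valuation $\nu$, not
necessarily separating, whose values lie in $\{1,\ldots,V\}$. These
values are called \emph{names}. A name is \emph{passed} along the edge
between a node $n$ and its parent if it names a parameter of $n$.

Consider the pairs $(n,c)$ with $c$ in the range of $\nu_n$, and identify
$(n,c)$ with $(n',c)$ whenever $c$ is passed along an edge between $n$
and $n'$. The resulting classes $[n,c]$ are the \emph{elements} of $t$.
The element $[n,c]$ \emph{occurs at} $n$, and the elements occurring at
$n$ form the \emph{bag} of $n$. The maps $x\mapsto[n,\nu_n(x)]$ form the
\emph{canonical valuation}. The facts it yields are the \emph{facts of
$t$}, and $t$ is \emph{valid} if it is separating.

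Let $G_t$ be the graph on the elements of $t$ in which two distinct
elements are adjacent if they occur in a common fact. By construction,
the bags form a tree decomposition of $G_t$ of width at most $V-1$.

\begin{defi}
  A \emph{fusion} of a valid derivation $t$ is a map $f$ from its
  elements to the universe that is injective on each bag and sends
  distinct facts of $t$ to distinct facts. We write $f(t)$ for the set of
  images of the facts of $t$.
\end{defi}

\begin{lem}\label{lem:models}
  The models of $\A$ are the structures $f(t)$, where $t$ is a valid
  derivation for $\A$ and $f$ is a fusion of $t$.
\end{lem}
\begin{proof}
  The canonical valuation followed by a fusion is a separating valuation.
  In particular, disequalities are preserved because the fusion is
  injective on bags.

  Conversely, let $s$ be a separating valuation of a parse tree. Choose
  names from the root downwards, so that $\nu_n(x)=\nu_n(y)$ iff
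  $s_n(x)=s_n(y)$. This is possible because the names that the parent
  imposes on the parameters already meet this condition, and a rule has at
  most $V$ variables. Then $f([n,\nu_n(x)])=s_n(x)$ is well defined and
  injective on bags. As $s$ is separating, the derivation is valid and $f$
  is injective on its facts.
\end{proof}

\subsection{Types}
The \emph{type} of a valid derivation consists of:
\begin{itemize}
\item the predicate defined at the root,
\item the tuple of names of the parameters of the root, and
\item the set of facts that involve only the elements given to these
  parameters, with each element written as its name.
\end{itemize}
There are at most $K$ types. We write $t_n$ for the subtree of $t$ at
node $n$. If $t$ is valid then so is $t_n$, and the \emph{type of $n$} is
that of $t_n$.

\begin{lem}\label{lem:types}
  Let $t$ be a derivation whose immediate subtrees are valid. Their types
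  and the label of the root determine whether $t$ is valid and, if so, its
  type. Consequently, replacing a subtree of a valid derivation by a valid
  derivation of the same type preserves validity and the types of the
  remaining nodes.
\end{lem}
\begin{proof}
  Let $n$ be a child of the root, and let $\alpha$ be a fact yielded in
  $t_n$. Suppose that $\alpha$ is also yielded outside $t_n$, or involves
  only parameters of the root. Then each element of $\alpha$ occurs both
  inside and outside $t_n$, so it is passed between $n$ and the root. Thus
  $\alpha$ is recorded in the type of $n$. Since the elements in the bag of
  the root are determined by their names, the first claim follows. The
  second follows by induction along the path from the subtree to the root.
\end{proof}

\subsection{Skeletons}

\begin{defi}
  A \emph{pump} of a valid derivation $t$ is a set of nodes
  $t_n\setminus t_m$, where $m$ is a proper descendant of $n$ of the same
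  type as $n$. A \emph{skeleton} of $t$ is a set $X$ of nodes such that
  every connected component of $t-X$ is a pump. We call these components
  the pumps of $X$.
\end{defi}

\begin{lem}\label{lem:skeleton}
  Every valid derivation has a skeleton with at most $N$ nodes.
\end{lem}
\begin{proof}
  We show by induction on $k$ that $1+L+\cdots+L^{k-1}$ nodes suffice if
  at most $k$ types occur in $t$. Let $m$ be a deepest node with the same
  type as the root. Then $t\setminus t_m$ is empty or a pump. The node $m$
  has at most $L$ children, and at most $k-1$ types occur in each of their
  subtrees. Take $m$ together with the skeletons of these subtrees.
  Finally, $1+L+\cdots+L^{K-1}\le\max(K,L^K)$.
\end{proof}

\section{Tripods}\label{sec:tripods}

This section defines the pattern responsible for unbounded treewidth and
proves the main theorem. Until Section~\ref{sec:main}, we fix a valid
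derivation $t$ for $\A$ and a skeleton $X$ of $t$.

\subsection{Blocks and colors}
An element is a \emph{hub} if it occurs at a node of $X$, and is
\emph{inner} otherwise. There are at most $V\cdot\card(X)$ hubs. A
\emph{block} is a connected component of the graph obtained from $G_t$ by
deleting the hubs. An inner element occurs in only one pump of $X$, and
adjacent elements share a bag. Hence all elements of a block occur in the
same pump.

The \emph{color} $\col(u)$ of an inner element $u$ is the set of facts of
$t$ that contain $u$ and no other inner element, with each occurrence of
$u$ replaced by a placeholder $\star$. We define two symmetric relations
on inner elements:
\begin{align*}
  u\sim_0 v &\iff u\neq v \text{ and $u,v$ lie in the same block},\\
  u\sim_1 v &\iff \col(u)\cap\col(v)=\emptyset.
\end{align*}
Note that $u\sim_1 u$ when $\col(u)$ is empty.

\begin{defi}\label{def:tripod}
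  Let $i\in\{0,1\}$. An \emph{$i$-loop} at $u$ is a sequence
  \[
  u=v_1\sim_{1-i}v_2\sim_i v_3\sim_{1-i}\cdots\sim_i v_{2k-1}\sim_{1-i}v_{2k}=u
  \qquad(k\ge1),
  \]
  in which the two relations alternate. A \emph{tripod of kind $i$} is a
  triple of inner elements $u_1,u_2,u_3$, each having an $i$-loop, such
  that $u_1\sim_i u_2\sim_i u_3\sim_i u_1$.
\end{defi}

\begin{exa}
  In the example with three labels from Section~\ref{sec:examples}, apply
  each recursive rule once. All nodes have the same type, so the leaf alone
  is a skeleton. There are no hubs, and the blocks are the three edges.
  Write $a_b$ for the $\rel a$-end of the edge whose other end has label
  $\rel b$, and similarly for the other ends. Then $a_b\sim_0 b_a\sim_1
  a_c\sim_0 c_a\sim_1 b_a\sim_0 a_b$ is a $1$-loop. By symmetry,
  $a_b,b_c,c_a$ form a tripod of kind $1$.
\end{exa}

\subsection{Skeletons without tripods}\label{sec:without}

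\begin{lem}\label{lem:without}
  If $(t,X)$ has no tripod, then $\tw(f(t))\le V+V\cdot\card(X)$ for every
  fusion $f$ of $t$.
\end{lem}
\begin{proof}
  We record the gluing in a bipartite multigraph $H$. Its nodes of
  \emph{kind $0$} are the blocks. Its nodes of \emph{kind $1$} are the
  values of $f$ on inner elements. Each inner element $u$ is an edge of
  $H$, between the block of $u$ and $f(u)$.

  Two distinct edges $u,v$ at a node of kind $i$ satisfy $u\sim_i v$. For
  $i=0$ this is the definition. For $i=1$, a common member of $\col(u)$ and
  $\col(v)$ would give two distinct facts with the same image under $f$.

  \smallskip\noindent\emph{Each component of $H$ has at most one cycle.}
  Here two parallel edges count as a cycle. Let $H'$ be what remains after
  repeatedly deleting nodes of degree at most one. These deletions destroy
  no cycle and disconnect no component, so it suffices to show that $H'$
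  has no node of degree three or more.

  Suppose that a node $p$ of kind $i$ has distinct edges $u_1,u_2,u_3$ in
  $H'$. Fix $j$ and let $q$ be the other end of $u_j$. In $H'-u_j$, the
  node $q$ has degree at least one and all other nodes have degree at least
  two. So we can walk from $q$ in $H'-u_j$, never taking the same edge
  twice in a row, until a node is first repeated. This traces a possibly
  empty path followed by a cycle. Starting from $p$, follow $u_j$, the
  path, the cycle, the path backwards, and $u_j$ again. Consecutive edges
  of this closed walk are distinct, and the kinds of its nodes alternate.
  Its edges thus form an $i$-loop at $u_j$. Hence $u_1,u_2,u_3$ is a
  tripod, a contradiction.

  \smallskip\noindent\emph{The tree decomposition.} Let $G$ be the graph
  on the nodes of kind $1$, with an edge $f(u)f(v)$ whenever $u,v$ are
  adjacent inner elements and $f(u)\ne f(v)$. Let $Y$ consist of one node
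  of kind $1$ from each cycle of $H$. Then $H-Y$ is a forest. In
  particular, $f$ is injective on $W\setminus f^{-1}(Y)$ for each block
  $W$.

  For each block $W$, take a copy of the tree decomposition of $G_t$,
  restrict its bags to $W\setminus f^{-1}(Y)$, and apply $f$. Add a bag
  $\{y\}$ for each vertex $y$ of $G-Y$. For each edge $u$ of $H-Y$, link
  the new bag $\{f(u)\}$ to one bag that contains $f(u)$ in the copy made
  for the block of $u$. Since $H-Y$ is a forest, so is the result. Joining
  its trees arbitrarily gives a tree decomposition of $G-Y$ of width at
  most $V-1$.

  Each component of $G$ lies within a component of $H$, so it has at most
  one vertex in $Y$. Hence $\tw(G)\le V$. Finally, deleting the images of
  the hubs from the Gaifman graph of $f(t)$ leaves a subgraph of $G$.
\end{proof}

\subsection{Skeletons with tripods}\label{sec:with}

\begin{lem}\label{lem:with}
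  If $(t,X)$ has a tripod, then $\Mod$ has unbounded treewidth.
\end{lem}
\begin{proof}
  Let $u_1,u_2,u_3$ be a tripod of kind $i$, and fix an $i$-loop at each
  $u_j$. Given a wall $\Gamma$, we build a model of treewidth at least
  $(\tw(\Gamma)+1)/4-1$.

  \smallskip\noindent\emph{Step 1: the plan.} Replace each edge of $\Gamma$
  numbered $j$ by a path whose successive edges are labeled with the terms
  of the loop at $u_j$. Give kind $i$ to the nodes of $\Gamma$, and let the
  kinds alternate along the paths, which have even length. The resulting
  graph $H$ has $\Gamma$ as a minor. It is simple, its degrees are $2$ and
  $3$, and it has no cycle of length four, because every edge of $\Gamma$
  was subdivided. By Definition~\ref{def:tripod}:
  \begin{itemize}
  \item[(a)] the edges at a node $p$ of kind $0$ are labeled with distinct
    elements of one block, which we call $W_p$;
  \item[(b)] the labels of two distinct edges at a node of kind $1$ have
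    disjoint colors.
  \end{itemize}
  We identify the nodes of kind $0$ with the integers $1,\ldots,k$.

  \smallskip\noindent\emph{Step 2: pumping.} Replace each pump
  $\Pi=t_n\setminus t_m$ of $X$ by a chain of $2k-1$ copies of $\Pi$. The
  root of each copy takes the place of $m$ in the previous copy, and $m$ is
  attached to the last one. By repeated use of Lemma~\ref{lem:types}, the
  result $t'$ is a valid derivation for $\A$. Call the copies in odd
  positions $\Pi^1,\ldots,\Pi^k$, and call those in even positions
  \emph{spacers}.

  Each node $r'$ of $t'$ outside the spacers is a copy of a node $r$ of
  $t$. For such nodes, put $h([r',c])=[r,c]$. To see that $h$ is well
  defined, consider a path of $t'$ between two such nodes, along which $c$
  is passed. An edge of the path that avoids the spacers is a copy of an
  edge of $t$ along which $c$ is passed. If the path enters a spacer of
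  $\Pi=t_n\setminus t_m$, it crosses it completely, so $c$ is passed all
  the way from $n$ to $m$ in $t$. The nodes on the two sides of the spacer
  are copies of $n$ and of the parent of $m$, where $c$ therefore names the
  same element of $t$. Thus $h$ is well defined. It maps each fact yielded
  outside the spacers to a fact of $t$.

  An inner element $u$ that occurs in $\Pi$ is not passed into or out of
  $\Pi$, and $n$ and $m$ have the same parameter names. Hence $u$ has a copy
  $u^p$ that occurs only in $\Pi^p$, and $h(u^p)=u$. All other elements that
  occur in $\Pi^p$ are mapped to hubs by $h$.

  For a node $p$ of kind $0$, let $T_p=\Pi^p$, where $\Pi$ is the pump
  containing $W_p$, and let $W'_p=\{u^p\mid u\in W_p\}$. The sets of nodes
  $T_1,\ldots,T_k$ are pairwise disjoint, and:
  \begin{itemize}
  \item[(c)] $W'_p$ is connected in $G_{t'}$, and its elements occur only in
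    $T_p$;
  \item[(d)] an element that occurs in two of the sets $T_p$ is mapped to a
    hub by $h$.
  \end{itemize}

  \smallskip\noindent\emph{Step 3: gluing.} An edge $pq$ of $H$, with $p$ of
  kind $0$ and label $u$, \emph{designates} the element $u^p\in W'_p$. By
  (a) and (c), distinct edges designate distinct elements. Let $f$ identify,
  for each node $q$ of kind $1$, the elements designated by the edges at
  $q$, and make no other identification. Two distinct elements identified by
  $f$ lie in sets $W'_p$ and $W'_{p'}$ with $p\neq p'$. By (c), $f$ is
  injective on bags.

  Suppose that $f(\alpha)=f(\beta)$ for distinct facts $\alpha,\beta$ of
  $t'$. At some position they have distinct entries $w\in W'_p$ and
  $w'\in W'_{p'}$, designated by edges $pq$ and $p'q$. By (c), $\alpha$ is
  yielded in $T_p$ and $\beta$ in $T_{p'}$. Consider any position.
  \begin{itemize}
  \item If the two entries differ, they are designated by edges at a common
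    node. By (c), these edges start from $p$ and $p'$. As $H$ has no cycle of
    length four, the common node is $q$, and the entries are $w$ and $w'$.
  \item If the two entries agree, then $h$ maps them to a hub, by (d).
  \end{itemize}
  So the facts $h(\alpha)$ and $h(\beta)$ give a common member of
  $\col(h(w))$ and $\col(h(w'))$. This contradicts (b), because $h(w)$ and
  $h(w')$ are the labels of $pq$ and $p'q$. Hence $f$ is a fusion, and
  $f(t')$ is a model by Lemma~\ref{lem:models}.

  \smallskip\noindent\emph{Step 4: the treewidth.} For $p$ of kind $0$, let
  $D_p=f(W'_p)$. For $q$ of kind $1$, let $D_q$ consist of the common value
  of the elements designated at $q$. Each $W'_p$ is connected and has at
  least two elements, so all these sets are connected sets of vertices of
  the Gaifman graph of $f(t')$. The sets of adjacent nodes of $H$ intersect,
  and each value belongs to at most four of the sets. In a tree
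  decomposition of this Gaifman graph, replace each bag by the set of nodes
  $p$ of $H$, of either kind, such that $D_p$ meets the bag. This gives a
  tree decomposition of $H$ with bags at most four times as large. Therefore
  $\tw(\Gamma)+1\le\tw(H)+1\le4(\tw(f(t'))+1)$.
\end{proof}

\subsection{The Decidability of the Treewidth Boundedness Problem}
\label{sec:main}

We use the theorem of Thatcher and Wright \cite{TW68} and Doner
\cite{Don70}: given a finite ranked alphabet and an \mso\ sentence, one can
decide whether some finite tree over that alphabet satisfies the sentence.

\begin{thm}\label{thm:main}
  For every SID $\Delta$ and nullary predicate $\A$, the following are
  equivalent:
  \begin{enumerate}
  \item $\Mod$ has bounded treewidth;
  \item there is no valid derivation $t$ for $\A$ with a skeleton $X$ such
    that $(t,X)$ has a tripod;
  \item every model of $\A$ has treewidth at most $V+N\cdot V$.
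  \end{enumerate}
  Moreover, there is an algorithm that decides, given $\Delta$ and $\A$,
  whether they hold.
\end{thm}
\begin{proof}
  Lemma~\ref{lem:with} shows that (1) implies (2). Lemmas~\ref{lem:models},
  \ref{lem:skeleton} and~\ref{lem:without} show that (2) implies (3).
  Clearly (3) implies (1).

  It remains to express the failure of (2) by an \mso\ sentence. A
  derivation is a tree over a finite ranked alphabet, whose letters are the
  rules together with the names of their variables. By
  Lemma~\ref{lem:types}, a computable finite tree automaton recognizes the
  valid derivations and finds the type of each node. So ``$t$ is a valid
  derivation for $\A$ and $X$ is a skeleton of $t$'' is expressible in
  \mso.

  Represent an element by any pair $(n,c)$ in its class. A set of such
  pairs is a $V$-tuple of sets of nodes. Hence the transitive closure of an
  \mso-definable relation on pairs is \mso-definable. We now define the
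  following in turn.
  \begin{itemize}
  \item Equality of elements is the equivalence generated by passing names.
  \item Given equality, the hubs, the facts of $t$ and adjacency in $G_t$
    have first order definitions.
  \item The relation $\sim_0$ is obtained from the transitive closure of
    adjacency between inner elements.
  \item For inner $u$ and $v$, the relation $u\sim_1v$ fails iff there are
    facts $\rel r(\bar u)$, $\rel r(\bar v)$ and a nonempty set $I$ of
    positions, such that $(u_j,v_j)=(u,v)$ for $j\in I$, and $u_j=v_j$ is a
    hub for $j\notin I$. This is a first order condition.
  \item There is an $i$-loop at $u$ iff $(u,u)$ belongs to
    ${\sim_{1-i}}\circ({\sim_i}\circ{\sim_{1-i}})^*$.
  \end{itemize}
  Quantifying existentially over $X$ and over the three elements of a tripod
  gives the required sentence, whose satisfiability is decidable.
\end{proof}

\section{The Size of the Bound}\label{sec:size}

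This section compares Theorem~\ref{thm:main} with the bound stated in the
main theorem of \cite[Section 4]{BBIZ}. In our notation, that bound is
\begin{equation}\label{eq:stated}
  V+\max(K_0,L^{K_0})\cdot M,\quad\text{where}\quad
  K_0=P\cdot R\cdot V^{V+d},\quad M=2V+(1+L)\cdot R\cdot V^d.
\end{equation}
There, $K_0$ is meant to bound the number of predicates after two
normalizations \cite[Section 2.4]{BBIZ}. The first removes equalities, at
the cost of a factor $V^V$. The second makes all unfoldings satisfiable, by
annotating each predicate with a \emph{set} of relation atoms over its
parameters. Its cost is counted as $R\cdot V^d$. This bounds the number of
atoms, whereas the corresponding bound for sets is $2^{R\cdot V^d}$.

With this correction, $K_0$ becomes our $K$ and (\ref{eq:stated}) becomes
$V+N\cdot M$. Since $V<M$, Theorem~\ref{thm:main} implies the corrected
bound. The next result shows that a correction is necessary.

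\begin{prop}\label{prop:false}
  There are SIDs, even over a single binary relation symbol, whose models
  have bounded treewidth but do not all obey the bound (\ref{eq:stated}).
\end{prop}
\begin{proof}
  Take a signature with a binary symbol $\rel e$, and a tuple $\bar x$ of
  $v\ge1$ variables. Let $q$ be the number of relation atoms over $\bar x$.
  Let $C_0,\ldots,C_b$ list all sets of $\lfloor q/2\rfloor$ such atoms, so
  that $b+1=\binom{q}{\lfloor q/2\rfloor}\ge 2^q/(q+1)$. Write
  $\overline{C}_i$ for the complement of $C_i$, and read each set as the
  $*$-conjunction of its atoms. Consider the rules
  \begin{align*}
    \A &\leftarrow \exists\bar x~.~\B(\bar x),\\
    \B(\bar x) &\leftarrow \exists y\exists z~.~C_0(\bar x)*\rel e(y,z),\\
    \B(\bar x) &\leftarrow \exists\bar y\exists\bar z~.~
      C_{i+1}(\bar x)*\overline{C}_i(\bar y)*\overline{C}_i(\bar z)
      *\B(\bar y)*\B(\bar z)\qquad(0\le i<b).
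  \end{align*}
  The rule containing $C_j(\bar x)$ has \emph{level} $j$. Suppose that a node
  of level $i+1$ has a child of level $j$. A separating valuation can exist
  only if $C_j\cap\overline{C}_i=\emptyset$, that is, only if $j=i$. So only
  finitely many parse trees have models, and the treewidth is bounded.

  The complete binary tree of level $b$ has $2^b$ leaves. Give distinct
  values to the existential variables of all other nodes. Give the variables
  $(y,z)$ of the leaves $2^b$ distinct pairs of fresh values, including all
  pairs over some set of size $2^{\lfloor b/2\rfloor}$. This valuation is
  separating, and its model contains a clique on that set. Its treewidth is
  thus at least $2^{\lfloor b/2\rfloor}-1$.

  Here $V=3v$ and $L=P=2$. If $\rel e$ is the only symbol, then $q=v^2$ and
  $K_0=2\,(3v)^{3v+2}$. The logarithm of (\ref{eq:stated}) is then
  $2^{O(v\log v)}$, whereas $b+1\ge2^{v^2}/(v^2+1)$. So (\ref{eq:stated})
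  fails for all large $v$.
\end{proof}

\begin{exa}
  For a numerical instance, take $v=1$ and add $18$ unary symbols to
  $\rel e$. Then $q=19$, $b=92377$, $K_0=9234$ and $M=519$. The bound
  (\ref{eq:stated}) is below $2^{9244}$, yet some model has treewidth at
  least $2^{46188}-1$. Letting the number of unary symbols grow shows that
  the doubly exponential dependence on $R$ in Theorem~\ref{thm:main} cannot
  be avoided.
\end{exa}

The stated bound does hold for inputs that need no normalization.

\begin{prop}\label{prop:normal}
  Suppose that $\Delta$ has no equalities, that no predicate atom repeats a
  variable, and that every parse tree for $\A$ has a separating valuation.
  If $\Mod$ has bounded treewidth, then the bound of Theorem~\ref{thm:main}
  holds with $P\cdot V^V$ in place of $K$. In particular, the bound
  (\ref{eq:stated}) holds.
\end{prop}
\begin{proof}
  Use only derivations in which every $\nu_n$ is injective. By the
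  hypotheses, each parse tree for $\A$ carries such a derivation $t$, and
  each valuation of the parse tree factors through the canonical valuation
  of $t$. Hence all these derivations are valid. Moreover, each model is
  $f(t)$ for one of them and for a map $f$ that is injective on facts. This
  is the only property of $f$ used in Lemma~\ref{lem:without}.

  The third component of types served in Lemma~\ref{lem:with} only to make
  $t'$ valid, which is now automatic. So Lemmas~\ref{lem:skeleton},
  \ref{lem:without} and~\ref{lem:with} apply with this component dropped,
  leaving at most $P\cdot V^V\le K_0$ types.
\end{proof}

\section{Conclusions}

The models of an \slr\ sentence have unbounded treewidth exactly when a
single derivation contains a tripod. A pumping argument and an elementary
argument on cycles prove this, and both the algorithm and the bound follow.
We have used \mso\ for brevity and have not tried to determine the
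complexity of the problem. A direct search for tripods by tree automata
seems a natural way to approach it.

\begin{thebibliography}{BFNG14}

\bibitem[BBIZ23]{BBIZ}
M.~Bozga, L.~Bueri, R.~Iosif and F.~Zuleger.
\newblock The treewidth boundedness problem for an inductive separation
logic of relations.
\newblock arXiv:2310.09542, 2023.

\bibitem[BFF20]{BFF20}
P.~Boutillier, A.~Faure de Pebeyre and J.~Feret.
\newblock Proving the absence of unbounded polymers in rule-based models.
\newblock \emph{Electronic Notes in Theoretical Computer Science} 350, 2020.

\bibitem[BFNG14]{BFNG14}
J.~Brotherston, C.~Fuhs, J.~A. Navarro P\'erez and N.~Gorogiannis.
\newblock A decision procedure for satisfiability in separation logic with
inductive predicates.
\newblock In \emph{CSL-LICS}, 2014.

\bibitem[BIZ24]{BIZ24}
L.~Bueri, R.~Iosif and F.~Zuleger.
\newblock Effective MSO-definability for tree-width bounded models of an
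inductive separation logic of relations.
\newblock arXiv:2402.16150, 2024.

\bibitem[BIZ25]{BIZ25}
M.~Bozga, R.~Iosif and F.~Zuleger.
\newblock Iterating non-aggregative structure compositions.
\newblock In \emph{FSTTCS}, LIPIcs 360, article 18, 2025. arXiv:2510.06019.

\bibitem[CE12]{CE12}
B.~Courcelle and J.~Engelfriet.
\newblock \emph{Graph Structure and Monadic Second-Order Logic}.
\newblock Cambridge University Press, 2012.

\bibitem[Die17]{Die17}
R.~Diestel.
\newblock \emph{Graph Theory}, 5th edition.
\newblock Springer, 2017.

\bibitem[Don70]{Don70}
J.~Doner.
\newblock Tree acceptors and some of their applications.
\newblock \emph{Journal of Computer and System Sciences} 4(5):406--451, 1970.

\bibitem[IRS13]{IRS13}
R.~Iosif, A.~Rogalewicz and J.~Simacek.
\newblock The tree width of separation logic with recursive definitions.
\newblock In \emph{CADE-24}, 2013.

\bibitem[IZ23]{IZ23}
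R.~Iosif and F.~Zuleger.
\newblock Expressiveness results for an inductive logic of separated
relations.
\newblock In \emph{CONCUR}, LIPIcs 279, article 20, 2023.

\bibitem[Par66]{Par66}
R.~J. Parikh.
\newblock On context-free languages.
\newblock \emph{Journal of the ACM} 13(4):570--581, 1966.

\bibitem[TW68]{TW68}
J.~W. Thatcher and J.~B. Wright.
\newblock Generalized finite automata theory with an application to a
decision problem of second-order logic.
\newblock \emph{Mathematical Systems Theory} 2(1):57--81, 1968.

\end{thebibliography}

\end{document}
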